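\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\TB}{\mathcal T_{\mathrm{Br}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\title{\textsc{Scaling limits of Galton--Watson trees with arbitrary sets of types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Aldous' scaling limit theorem holds for critical Galton--Watson trees with an arbitrary set of types, under the hypotheses that are classical for finitely many types: the mean kernel is irreducible, it has normalisable positive eigenvectors, and the variance is finite. No regeneration, mixing or boundedness is assumed. For almost every initial type, the tree conditioned to be large converges to the Brownian CRT in the Gromov--Prokhorov sense. The height process converges if and only if Kolmogorov's survival estimate holds, and we prove this estimate under either of two general conditions. We also condition on having exactly $n$ vertices. The convergence then holds outside a set of integers of density zero, which in general cannot be removed.

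We give two applications. The first concerns countably many types and Poisson branching processes. The second concerns critical branching random walks in a space-time random environment. There we show that the survival probability is of order $1/k$ precisely in the $L^2$ phase of the associated directed polymer. In that phase we compute its quenched asymptotics and prove that the genealogy converges to the Brownian CRT in almost every environment.
\end{abstract}

\tableofcontents
\setlength\parindent{0pt}
\setlength\parskip{7pt}

\section{Introduction}

We study populations in which each individual carries a \emph{type}, taken in a measurable space $E$, and reproduces independently of the others with a law that depends on this type. A type may be a colour, a position, an age, or the whole random environment seen by the individual. With a single type, Aldous \cite{Ald93} proved that a critical tree with finite variance, conditioned to be large, converges to the Brownian continuum random tree (CRT). Miermont \cite{M08} extended this to finitely many types. Haas and Stephenson \cite{HS} removed his assumption of exponential moments, as an instance of their mixing regime for multi-type Markov Branching trees, in which the types average out and leave a monotype limit. See \cite{ABST} for other conditionings with finitely many types.

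Haas and Stephenson point out that infinite sets of types are much harder to handle, and the available results rest on additional structure. De Raph\'elis \cite{dR17} treats countably many types by cutting the tree at the returns to a fixed type. Powell \cite{Pow19} treats branching diffusions in bounded domains. Foutel-Rodier \cite{FR} and Horton and Powell \cite{HP26}, the latter in continuous time, allow general spaces, assuming in particular that the mean semigroup converges at large times. Conchon-Kerjan, Kious and Mailler \cite{CKM} treat mean-one offspring laws that are i.i.d.\ from one generation to the next. Trees in a random environment typically fall outside the general results: no type ever recurs, and the mean distribution of the types in any generation is singular with respect to equilibrium.

Our aim is to show that no additional structure is needed. In rough terms (see Section \ref{sec:main} for precise statements) we assume that:
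\begin{itemize}
\item[(i)] the mean kernel has an invariant probability measure $m$ and a positive $m$-integrable invariant function $h$;
\item[(ii)] a set of types that is closed under reproduction has $m$-measure $0$ or $1$;
\item[(iii)] the variance of the total $h$-mass of the children has a finite nonzero $m$-average $\sigma^2$.
\end{itemize}
For $m$-almost every initial type we then prove that:
\begin{itemize}
\item[a)] the tree conditioned to have at least $n$ vertices converges to the Brownian CRT in the Gromov--Prokhorov sense;
\item[b)] the height process converges if and only if Kolmogorov's estimate holds, which is the case under a weak mixing condition, and also under an ellipticity condition that involves no mixing;
\item[c)] in the aperiodic case, a) holds for the tree conditioned to have exactly $n$ vertices, for $n$ outside a set of density zero.
\end{itemize}
A family of examples shows that neither the condition in b) nor the exceptional set in c) can be dropped. We do not treat stable limits.

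As in \cite{Pow19,HP26}, we explore the tree in depth-first order and weight the vertices by $h$ to obtain a martingale. We compare this martingale with the height process through a law of large numbers along a spine, an idea that goes back to Marckert and Mokkadem \cite{MM03}. The main difficulty is to control the types met by the exploration when nothing is known about their speed of equilibration. We do so with the filling scheme of ergodic theory. It yields an approximate Wald identity that is uniform over all adapted ways of pruning the tree (Proposition \ref{prop:wald}). This identity gives a law of large numbers along the exploration. It also shows that the subtrees whose ancestral line behaves atypically are negligible.

The most significant application concerns branching random walks on $\Z^d$ in an i.i.d.\ space-time environment with mean one. There $h$ is the limiting partition function of a directed polymer, and (iii) is its $L^2$ condition. We obtain the quenched survival asymptotics, with an explicit constant, and the quenched scaling limit of the genealogy in the whole $L^2$ phase. We also show that the order $1/k$ of the survival probability is lost outside this phase.

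\textbf{Organization of the paper.} Section \ref{sec:main} presents the model, the limiting objects and the main theorems. Sections \ref{sec:app1} and \ref{sec:app2} contain the applications. The theorems are proved in Section \ref{sec:proofs}, with tools prepared in Section \ref{sec:prelim}.

\section{Multi-type Galton--Watson trees and their scaling limits}\label{sec:main}

\subsection{The model}

Let $E$ be a standard Borel space and $(\zeta_x,x\in E)$ a probability kernel from $E$ to the set of finite sequences in $E$. Under $\pr_x$, $T$ is the plane tree whose root has type $x$ and in which each vertex of type $y$ independently receives a sequence of children with law $\zeta_y$. We write $X_u$ for the type of a vertex $u$, $|u|$ for its generation and $T_u$ for the subtree rooted at $u$. The number of vertices is $\#T$ and the height is $\hgt(T)$. Each vertex counts as one of its own ancestors. Set
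\[
Z_j(f)=\sum_{|u|=j}f(X_u),\qquad Mf(x)=\E_x[Z_1(f)],
\]
so that $M^jf(x)=\E_x[Z_j(f)]$. All sets and functions are measurable.

\textbf{Standing assumptions.} The following two conditions are assumed throughout.
\begin{itemize}
\item[(C)] \emph{Criticality.} There are a probability measure $m$ on $E$ and a function $h:E\to(0,\infty)$ such that $mM=m$, $Mh=h$ and $m(h)=1$.
\item[(I)] \emph{Irreducibility.} If $A\subseteq E$ is \emph{closed}, meaning that $M\ind_{A^c}=0$ on $A$, then $m(A)\in\{0,1\}$.
\end{itemize}
The abbreviation a.e.\ refers to $m$, and $\pr_m=\int\pr_x\,m(\mathrm dx)$. Since $mM=m$, a given null set is $\pr_x$-a.s.\ avoided by all the types in $T$, for a.e.\ $x$. Null sets may therefore be discarded, and it is enough that the conditions on $h$ hold a.e. Let
\[
\xi=Z_1(h)-Z_0(h),\qquad v(x)=\E_x[\xi^2],\qquad \sigma^2=m(v),\qquad c=2/\sigma^2 .
\]
For finite $E$, $m$ and $h$ are the Perron--Frobenius eigenvectors, and by Lemma \ref{lem:var} $\sigma^2$ is the constant used in \cite{M08,HS}.

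\textbf{Survival probabilities.} For $f:E\to[0,1]$ let $\Phi f(x)=\E_x[1-\prod_{|u|=1}(1-f(X_u))]$, so that $\Phi f\le Mf$. The functions $q_k(x)=\pr_x(\hgt(T)\ge k)$ satisfy $q_{k+1}=\Phi q_k$. We put $Q_k=m(q_k)$.

\textbf{The height process.} If $\sigma^2>0$, then $T$ is $\pr_x$-a.s.\ finite for a.e.\ $x$ (Lemma \ref{lem:var}). Take a sequence of independent trees with law $\pr_x$ and list their vertices $u_0,u_1,\ldots$ in depth-first order. The height process of this forest is $H_k=|u_k|$, $k\ge0$.

\subsection{The Brownian tree}\label{sec:brown}

Finite trees are rooted and carry their graph distance and the uniform probability measure on their vertices. The notation $a\cdot T$ means that distances are multiplied by $a$. We use the Gromov--Prokhorov (GP) topology, which amounts to convergence in law of the distances between the root and finitely many sampled points \cite{GPW}, and the stronger Gromov--Hausdorff--Prokhorov (GHP) topology \cite{ADH}. The Brownian CRT $\TB$ is the measured tree coded by a standard Brownian excursion of duration $1$.

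Let $B$ be a standard Brownian motion and $I$ its running infimum, and set
\[
\mathsf H=\tfrac2\sigma(B-I),\qquad \mathsf L=-\sigma I,\qquad \tau_z=\inf\{t:\mathsf L_t>z\}.
\]
We use the following classical facts \cite{RY}. The excursions of $\mathsf H$, indexed by $\mathsf L$, form a Poisson process, in which those of height larger than $1$ have intensity $c$. The first excursion of duration at least $1$ has duration $U^{-2}$, with $U$ uniform on $[0,1]$. Rescaled to duration $1$, it is independent of $U$ and codes $\frac2\sigma\cdot\TB$. The occupation density $(\ell_a)_{a>0}$ of $\mathsf H$ on $[0,\tau_z]$ is continuous, and
\begin{equation}\label{eq:RK}
\E[e^{-\lambda\tau_z}]=e^{-z\sqrt{2\lambda}/\sigma},\qquad \E[e^{-\lambda\ell_1}]=\exp\Big(-\frac{z}{1/\lambda+1/c}\Big).
\end{equation}

\subsection{Main results: scaling limit theorems}

\textbf{Large trees.} The first theorem needs nothing beyond (C), (I) and the variance.

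\begin{thm}\label{th:main}
Assume $0<\sigma^2<\infty$. For a.e.\ $x$,
\begin{equation}\label{eq:tail}
\pr_x(\#T\ge n)\sim\frac{h(x)}{\sigma}\sqrt{\frac2{\pi n}},
\end{equation}
and under $\pr_x(\,\cdot\mid\#T\ge n)$, for the GP topology,
\begin{equation}\label{eq:main}
\Big(\frac{\#T}{n},\ \frac1{\sqrt{\#T}}\cdot T\Big)\xrightarrow[n\to\infty]{(d)}\Big(U^{-2},\ \frac2\sigma\cdot\TB\Big),
\end{equation}
with $U$ independent of $\TB$. If $\sigma^2=\infty$, then $\pr_x(\#T\ge n)=o(n^{-1/2})$ for a.e.\ $x$.
\end{thm}

The function $h$ is also necessary for a tail of the form \eqref{eq:tail}. Indeed, suppose only that $mM=m$ and that $p_n(x)=\pr_x(\#T\ge n)$ satisfies $\sqrt n\,p_n\to g$ a.e., with $g$ positive and integrable. Since $p_n\ge\Phi p_n$, Fatou's lemma gives $g\ge Mg$, and hence $g=Mg$ a.e.

\textbf{Heights.} The GP topology ignores long branches of small mass. Each of the following two conditions rules them out.
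\begin{itemize}
\item[(Mix)] There are a constant $C$ and functions $\Delta_j\ge0$, with $j\Delta_j\to0$ a.e.\ and in $L^1(m)$, such that $M^jf\le C\,m(f)\,h+\Delta_j$ for all $j\geq1$ and all $f:E\to[0,1]$.
\item[(Ell)] There is $\alpha:E\to(0,1]$, with $m(1/\alpha)<\infty$, such that $Mf\ge\Phi f+\alpha\,(\Phi f)^2$ for all $f:E\to[0,1]$.
\end{itemize}
The second condition involves a single generation.

\begin{thm}\label{th:height}
Assume $0<\sigma^2<\infty$. For a.e.\ $x$ we have $\liminf_k k\,q_k(x)\ge 2h(x)/\sigma^2$, and Kolmogorov's estimate
\begin{equation}\label{eq:K}
k\,\pr_x(\hgt(T)\ge k)\xrightarrow[k\to\infty]{}\frac{2h(x)}{\sigma^2}\tag{K}
\end{equation}
holds if and only if $(n^{-1/2}H_{\lfloor nt\rfloor})_{t\ge0}$ converges in distribution to $\mathsf H$, locally uniformly. In that case \eqref{eq:main} holds for the GHP topology, and $Z_k(h)/k$ conditioned on $\hgt(T)\ge k$ converges to the exponential law of mean $\sigma^2/2$.

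Under either \emph{(Mix)} or \emph{(Ell)}, \eqref{eq:K} holds for a.e.\ $x$.
\end{thm}

\textbf{Exact size.} Let $\varphi_y(\theta)=\E_y[e^{i\theta\#T}]$. A type $y$ is \emph{aperiodic} if $|\varphi_y|<1$ on $(0,\pi]$. A set $A\subseteq E$ is \emph{regular} if $\sup\{|\varphi_y(\theta)|:y\in A,\ \eta\le\theta\le\pi\}<1$ for all $\eta>0$ and, for some constant $C$,
\[
C^{-1}n^{-1/2}\le\pr_y(\#T\ge n)\le Cn^{-1/2}\qquad\text{for all }y\in A,\ n\ge1 .
\]

\begin{thm}\label{th:exact}
Assume that $0<\sigma^2<\infty$ and that the aperiodic types have positive measure. For a.e.\ $x$ there is a set of integers of density one along which
\begin{equation}\label{eq:local}
\pr_x(\#T=n)\sim\frac{h(x)}{\sigma\sqrt{2\pi}}\,n^{-3/2}.
\end{equation}
Along any sequence of integers for which \eqref{eq:local} holds, under $\pr_x(\,\cdot\mid\#T=n)$,
\[
n^{-1/2}\cdot T\xrightarrow{(d)}\frac2\sigma\cdot\TB
\]
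for the GP topology, and for the GHP topology if \eqref{eq:K} holds. If $E$ is regular, in particular if $E$ is finite and $m$ has full support, then \eqref{eq:local} holds along all the integers.
\end{thm}

\section{Application 1: Countable types and Poisson branching}\label{sec:app1}

\subsection{Countably many types}

Let $E$ be countable and let the mean matrix be irreducible. Then (I) holds and $m$ charges every type, so our theorems apply to every initial type. Fix a type $o$, and let $\Delta_j(x)$ be the mean number, under $\pr_x$, of vertices of generation $j$ with no ancestor of type $o$.

\begin{cor}\label{cor:count}
If $0<\sigma^2<\infty$ and $m(\Delta_j)=o(1/j)$, then \eqref{eq:K} holds for every $x$.
\end{cor}

\begin{proof}
Since $Mh=h$, the mean number of vertices of type $o$ with no strict ancestor of that type is at most $h(x)/h(o)$. Since $mM=m$, we have $M^if(o)\le m(f)/m(o)$ for all $i$. Splitting at the first ancestor of type $o$ gives $M^jf\le m(f)h/(m(o)h(o))+\Delta_j$. Finally $\Delta_j(x)\le m(\Delta_j)/m(x)$, so (Mix) holds.
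\end{proof}

Convergence of the height process under conditions of this nature is due to de Raph\'elis \cite{dR17}. Theorems \ref{th:main} and \ref{th:exact} add that no such condition is needed for the GP topology, and that the size can be fixed exactly.

\subsection{Sharpness of the main theorems}

Let $L$ be a positive integer variable with finite mean. A vertex of type $i\ge2$ has a single child, of type $i-1$. A vertex of type $1$ has zero or two children with equal probability, and their types are independent copies of $L$, which we call lifetimes. Here $h=1$, $m(i)=\pr(L\ge i)/\E[L]$ and $\sigma^2=1/\E[L]$, so Theorem \ref{th:main} applies.

\textbf{Heights.} With $o=1$, the condition of Corollary \ref{cor:count} reads $\pr(L>k)=o(k^{-2})$. Suppose that it fails. By the law of large numbers, the first $k^2$ vertices of the forest contain a number of order $k^2$ of lifetimes. Along a subsequence, one of them exceeds $k$ with probability bounded below. The height process then climbs by $k$ in $k$ steps, so it has no continuous scaling limit and \eqref{eq:K} fails. In this family (Mix) is therefore necessary and sufficient. The threshold is familiar from Bellman--Harris processes \cite{Vat79}.

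\textbf{Exact size.} Let $L$ take the values $n_1=1$, $n_2=2$, $n_3,\ldots$ with probabilities proportional to $n_i^{-5/4}$, where $n_i\ge2^{i-1}$. Then $\pr_1(\#T=n_i+2)$ is at least a constant times $n_i^{-5/4}$. The trees whose lifetimes are all at most $n_{i-1}$ contribute at most $C(n_1,\ldots,n_{i-1})\,n_i^{-3/2}$, by Theorem \ref{th:exact} for the law of $L$ given $L\le n_{i-1}$. If $(n_i)$ grows fast enough, the tree conditioned on $\#T=n_i+2$ thus contains a path of $n_i$ vertices with probability tending to $1$. Hence the exceptional set in Theorem \ref{th:exact} cannot be removed.

\subsection{Poisson branching}\label{sec:poisson}

\begin{cor}
Suppose that the children of a vertex of type $x$ form a Poisson process of intensity $M(x,\cdot)$. Then $\sigma^2=m(h^2)$, and if this is finite, \eqref{eq:K} holds for a.e.\ $x$.
\end{cor}

\begin{proof}
We have $v=M(h^2)$ and $Mf=-\log(1-\Phi f)\ge\Phi f+\frac12(\Phi f)^2$, which is (Ell).
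\end{proof}

This covers the branching processes associated with inhomogeneous random graphs \cite{BJR}. Take an irreducible symmetric kernel on a probability space $(E,\mu)$, with a positive eigenfunction $\psi\in L^3(\mu)$ of eigenvalue $1$. Then $m$ is proportional to $\psi\mu$, $h$ is proportional to $\psi$, and $\sigma^2=\mu(\psi)\mu(\psi^3)/\mu(\psi^2)^2$. Neither compactness nor a spectral gap is required.

\section{Application 2: Branching in random environment}\label{sec:app2}

\subsection{Branching random walks in a space-time environment}

Let $\omega=(\omega_{t,z},\,t\in\Z_+,z\in\Z^d)$ be i.i.d.\ random probability measures on $\Z_+$, with means $\mu_{t,z}>0$. One particle starts at $(0,0)$. A particle at $(t,z)$ has a number of children with law $\omega_{t,z}$. Each child is placed at time $t+1$ on an independent uniform neighbour of $z$. See \cite{BGK,Yos08} for background on this model. Write $\mathbf E$ for the average over $\omega$ and $\pr_\omega$ for the law of the family tree given $\omega$. We assume that
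\[
\mathbf E[\mu_{0,0}]=1,\qquad \gamma:=\mathbf E[\mu_{0,0}^2]>1,\qquad \rho:=\mathbf E\Big[\sum_i i(i-1)\,\omega_{0,0}(i)\Big]\in(0,\infty).
\]
We also assume that either $\omega_{0,0}$ is a.s.\ a Poisson law, or $\omega_{0,0}([2,\infty))\ge\alpha\,\mu_{0,0}^2$ a.s.\ for a constant $\alpha\in(0,1]$.

The mean size $W_k(\omega)$ of generation $k$ is the partition function of a directed polymer. It is a positive martingale \cite{Bol89}, whose limit we call $W$. Let $\pi_d$ be the return probability of the simple random walk on $\Z^d$.

\begin{thm}\label{th:polymer}
\emph{(i)} Assume $\gamma\pi_d<1$ and set $\sigma^2=\rho\,(1-\pi_d)/(1-\gamma\pi_d)$. For almost every $\omega$ we have $W(\omega)>0$,
\[
\pr_\omega(\hgt(T)\ge k)\sim\frac{2W(\omega)}{\sigma^2k},\qquad \pr_\omega(\#T\ge n)\sim\frac{W(\omega)}{\sigma}\sqrt{\frac2{\pi n}},
\]
and \eqref{eq:main} holds under $\pr_\omega(\,\cdot\mid\#T\ge n)$ for the GHP topology. If $\omega_{0,0}$ a.s.\ charges $0$ and $1$, then Theorem \ref{th:exact} applies as well.

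\emph{(ii)} If $\gamma\pi_d\ge1$, then $k\,\mathbf E[\pr_\omega(\hgt(T)\ge k)]\to0$.
\end{thm}

\begin{proof}
Give a particle at $(t,z)$ the shifted environment $\theta_{t,z}\omega$ as its type, and let $m$ be the law of $\omega$. Then
\[
Mf(\omega)=\mu_{0,0}\,\frac1{2d}\sum_{|e|=1}f(\theta_{1,e}\omega),\qquad W_k=M^k1 .
\]
We have $mM=m$, because $\mu_{0,0}$ is independent of $\theta_{1,e}\omega$. A closed set $A$ satisfies $A\subseteq\theta_{1,e}^{-1}A$, so (I) follows from the ergodicity of $\theta_{1,e}$.

Condition (Ell) holds with a constant $\alpha$. The Poisson case was seen in Section \ref{sec:poisson}. In the other case, mark each child of the root with probability given by $f$, and let $N$ be the number of marked children. Given the number of children, they are marked independently with probability $p=Mf/\mu_{0,0}$. Therefore
\begin{equation}\label{eq:ellrw}
Mf-\Phi f=\E_\omega[(N-1)^+]\ge\omega_{0,0}([2,\infty))\,p^2\ge\frac{\omega_{0,0}([2,\infty))}{\mu_{0,0}^2}\,(\Phi f)^2 .
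\end{equation}

Next, $\mathbf E[W_k^2]$ is the mean of $\gamma$ raised to the number of times $t\in\{0,\ldots,k-1\}$ at which two independent simple random walks meet. The total number of meetings is geometric. So $(W_k)$ is bounded in $L^2$ if and only if $\gamma\pi_d<1$, and then $\mathbf E[W]=1$ and $\mathbf E[W^2]=\gamma(1-\pi_d)/(1-\gamma\pi_d)$.

(i) We have $MW=W$ a.e. The set $\{W=0\}$ is thus closed up to a null set, so it is null. Hence (C) holds with $h=W$. The variable $W/\mu_{0,0}$ is independent of $\omega_{0,0}$, so Lemma \ref{lem:var} gives $\sigma^2=\rho\,\mathbf E[W^2]/\gamma$. The three main theorems now apply.

(ii) Integrating (Ell) gives $Q_j-Q_{j+1}\ge\alpha\,m(q_{j+1}^2)\ge\alpha Q_{j+1}^2$. Hence $Q_k=O(1/k)$. Summing over $k/2\le j<k$ and using the monotonicity of $(q_j)$, we also get $m(q_k^2)=O(k^{-2})$. The functions $g_k=\sum_{k\le j<2k}q_j$ are therefore bounded in $L^2(m)$. Moreover $Mg_k\ge g_k-q_k$ and $m(Mg_k)=m(g_k)$, so $m(|Mg_k-g_k|)\le2Q_k\to0$.

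Suppose that $\limsup kQ_k>0$. Then $(g_k)$ has a weak limit point $g\in L^2(m)$ with $m(g)>0$. Since $M$ is continuous on $L^1(m)$, we have $g=M^kg$ for all $k$. The conditional expectation of $g$ given $(\omega_{t,z},\,t<k)$ is then $m(g)W_k$. Thus $(W_k)$ is bounded in $L^2$, that is, $\gamma\pi_d<1$.
\end{proof}

\subsection{Generation-dependent environments}

Let $(\omega_t)_{t\ge0}$ be a stationary ergodic sequence of offspring laws, each of mean $1$, whose variance has expectation $\sigma^2\in(0,\infty)$. The individuals of generation $t$ reproduce according to $\omega_t$. The i.i.d.\ case is the one studied in \cite{CKM}. With shifted environments as types, (C) and (I) hold with $h=1$.

\begin{cor}
In almost every environment \eqref{eq:K} holds, and so do the conclusions of Theorems \ref{th:main} and \ref{th:height}.
\end{cor}

\begin{proof}
Let $y_j=M^jq_{k-j}(\omega)$ and $\alpha_j=\omega_j([2,\infty))$. As in \eqref{eq:ellrw}, $y_{j+1}\ge y_j+\alpha_jy_j^2$, so $1/y_j-1/y_{j+1}\ge\alpha_j/2$. By Birkhoff's theorem, $ky_j$ is bounded in $k$ for $j=\lfloor(1-\eps)k\rfloor$. Since $M^j(\omega,\cdot)$ is a Dirac mass, the last term in Lemma \ref{lem:crit} below vanishes for large $\Lambda$. Now let $\eps\to0$.
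\end{proof}

\section{Scaling limits: preliminary work}\label{sec:prelim}

From now on $\sigma^2>0$. The null sets below may depend on the function under consideration. This is harmless, since only countably many functions will be used.

\subsection{Potentials and ergodic theorems}

The following construction is the filling scheme behind the theorems of Hopf and of Chacon and Ornstein, see \cite{Kre85}.

\begin{lem}\label{lem:pot}
Let $f:E\to\mathbb R$ be integrable with $m(f)<0$. There is a function $\Gamma\ge0$, finite a.e., such that $f+M\Gamma\le\Gamma$. For a.e.\ $x$, $M^j\Gamma(x)$ is finite for all $j$.
\end{lem}

\begin{proof}
Let $\Gamma_0=0$ and $\Gamma_{i+1}=(f+M\Gamma_i)^+$. These functions are integrable and increase to some $\Gamma$ with $\Gamma=(f+M\Gamma)^+$. The set $\{\Gamma<\infty\}$ is closed, so its measure is $0$ or $1$. If it is $0$, then $M\Gamma=\infty$ a.e., because $M1>0$. In that case $\Gamma_{i+1}-M\Gamma_i=\max(f,-M\Gamma_i)$ converges to $f$ a.e., and it is dominated by $|f|$. Its integral is $m(\Gamma_{i+1})-m(\Gamma_i)\ge0$, which contradicts $m(f)<0$. The last claim follows from $M^j\Gamma\le\Gamma+\sum_{i<j}M^i|f|$.
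\end{proof}

\begin{lem}\label{lem:erg}
\emph{(i)} If $f\in L^1(m)$, then $k^{-1}\sum_{j<k}M^jf\to m(f)h$ a.e. In particular, $Mf=f$ a.e.\ implies $f=m(f)h$ a.e.

\emph{(ii)} Let $0\le f_k\le h$ with $f_k\to0$ a.e. For a.e.\ $x$ and every $a>0$, there are integers $j_k\sim ak$ such that $M^{j_k}f_k(x)\to0$.
\end{lem}

\begin{proof}
(i) Lemma \ref{lem:pot} for $f-(m(f)+\eps)h$ gives $\sum_{j<k}M^jf\le\Gamma+k(m(f)+\eps)h$. The same holds for $-f$.

(ii) Apply (i) to $\sup_{k\ge k_0}f_k$ and let $k_0\to\infty$. This shows that $\sum_{j\le2ak}M^jf_k(x)=o(k)$. Let $j_k$ be the index of the smallest term with $ak\le j\le(a+\eta_k)k$, where $\eta_k\to0$ slowly enough.
\end{proof}

\subsection{Two properties of the variance}

\begin{lem}\label{lem:var}
We have $\sigma^2=\E_m\big[\sum h(X_u)h(X_{u'})\big]$, where the sum is over ordered pairs of distinct children of the root. Moreover $T$ is $\pr_x$-a.s.\ finite for a.e.\ $x$.
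\end{lem}

\begin{proof}
We truncate, since $h$ need not be in $L^2(m)$. Let $\phi(0)=\phi'(0)=0$ and $\phi''=2\cdot\ind_{[0,K]}$. As $\phi'$ is bounded and $mM=m$,
\[
\E_m\big[\phi(Z_1(h))-\phi(Z_0(h))-\phi'(Z_0(h))\,\xi\big]=\E_m\big[\phi(Z_1(h))-Z_1(\phi\circ h)\big].
\]
Each integrand is the integral of $\phi''$ against a positive measure. As $K\to\infty$ they increase to $\xi^2$ and $Z_1(h)^2-Z_1(h^2)$ respectively, which proves the identity.

Let $q=\lim q_k$. Then $q=\Phi q\le Mq$, with equality a.e.\ since $mM=m$. Thus $q=m(q)h$. If $m(q)>0$, the equality $\Phi q=Mq$ forces the root to have at most one child $\pr_m$-a.s., and then $\sigma^2=0$.
\end{proof}

Let $v_K(y)=\E_y[\xi^2;\,|\xi|\le K]$ and $v_K(T)=\sum_{u\in T}v_K(X_u)$.

\begin{lem}\label{lem:small}
For all $y\in E$ and $0<\lambda\le1/K$, $\ \E_y\big[1-e^{-\lambda^2v_K(T)/4}\big]\le\lambda h(y)$.
\end{lem}

\begin{proof}
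The function $e^{-z}-1+z$ is nonnegative, and it is at least $z^2/3$ on $[-1,1]$. Hence
\[
\E_y[e^{-\lambda\xi}]\ge1+\lambda^2v_K(y)/3\ge e^{\lambda^2v_K(y)/4}.
\]
By the branching property and induction on $j$, it follows that $\E_y[\exp(-\frac{\lambda^2}4\sum_{|u|<j}v_K(X_u))]\ge e^{-\lambda h(y)}$. Let $j\to\infty$.
\end{proof}

\subsection{A Wald identity and a law of large numbers}

Consider the forest of independent trees with law $\pr_x$. Let $x_k=X_{u_k}$, let $N_k\ge1$ be the rank of the tree containing $u_k$, and let $\F_k$ be generated by the offspring of $u_0,\ldots,u_{k-1}$. Then $u_k$ and $x_k$ are $\F_k$-measurable, and given $\F_k$ the subtree rooted at $u_k$ has law $\pr_{x_k}$.

A random set $D$ of vertices is \emph{admissible} if it contains all the ancestors of its elements and $\{u_k\in D\}\in\F_k$ for all $k$.

\begin{prop}\label{prop:wald}
Let $f\in L^1(m)$. For a.e.\ $x$,
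\begin{equation}\label{eq:wald}
\sup_{D\text{ admissible}}\ \Big|\E\Big[\sum_{k<n}\ind_{\{u_k\in D\}}\big(f(x_k)-m(f)\big)\Big]\Big|=o(n),
\end{equation}
and $n^{-1}\sum_{k<n}f(x_k)\to m(f)$ in $L^1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:pot} to $g=f-m(f)-\eps$, and write $D_n=D\cap\{u_0,\ldots,u_{n-1}\}$. Since $M\Gamma(x_k)$ is the conditional mean of the sum of $\Gamma$ over the children of $u_k$,
\[
\E\Big[\sum_{u\in D_n}g(X_u)\Big]\le\E\Big[\sum_{u\in D_n}\Gamma(X_u)-\sum_{u\in D_n}\ \sum_{w\text{ child of }u}\Gamma(X_w)\Big]\le\Gamma(x)\,\E[N_n].
\]
The second inequality holds because each element of $D_n$ is a root or a child of an element of $D_n$. All the sums are integrable, as they involve only generations at most $n$ of the first $n$ trees. Now $\E_x[\#T]=\sum_jM^j1(x)=\infty$ by Lemma \ref{lem:erg}, so $\E[N_n]=o(n)$ by the elementary renewal theorem. The same argument applies to $-f$, and \eqref{eq:wald} follows.

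Suppose next that $f$ is bounded and $m(f)=0$. For $k<n$ and $A\in\F_k$, the set equal to the whole forest on $A$ and to $\{u_0,\ldots,u_{k-1}\}$ on $A^c$ is admissible. So is $\{u_0,\ldots,u_{k-1}\}$. By difference, $\E[\ind_A\sum_{k\le i<n}f(x_i)]=o(n)$, uniformly in $k$ and $A$. Since $f(x_k)$ is bounded and $\F_k$-measurable,
\[
\E\Big[\Big(\sum_{k<n}f(x_k)\Big)^2\Big]\le2\sum_{k<n}\E\Big[f(x_k)\sum_{k\le i<n}f(x_i)\Big]=o(n^2).
\]
The general case follows by truncation, using \eqref{eq:wald} for $|f|\ind_{\{|f|>K\}}$.
\end{proof}

\subsection{The exploration martingale}

From here on $\sigma^2<\infty$, unless stated otherwise. For $0\le g\le h$, let $R^g(u)$ be the sum of $g(X_w)$ over the younger siblings $w$ of the ancestors of $u$, with $R^g=0$ at the roots. Write $R=R^h$ and $R_k=R(u_k)$.

\begin{prop}\label{prop:mart}
For a.e.\ $x$, the process $n^{-1/2}\big(cR_{\lfloor nt\rfloor},\,h(x)N_{\lfloor nt\rfloor}\big)_{t\ge0}$ converges in distribution to $(\mathsf H,\mathsf L)$, locally uniformly.
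\end{prop}

\begin{proof}
Let $\xi_k$ be the sum of $h$ over the children of $u_k$, minus $h(x_k)$. Then $S_k=\sum_{i<k}\xi_i$ is a martingale with conditional variances $v(x_k)$. Put $\bar v_K(y)=\E_y[\xi^2;\,h(y)+|\xi|>K]$, so that $m(\bar v_K)\to0$ as $K\to\infty$. Proposition \ref{prop:wald}, applied to $v$ and to the $\bar v_K$, gives the convergence of the bracket and Lindeberg's condition. By the functional central limit theorem for martingales \cite[Theorem 18.2]{Bil}, $n^{-1/2}S_{\lfloor n\cdot\rfloor}$ converges to $\sigma B$.

Summing $h$ over the vertices that are discovered but not yet explored gives
\[
h(x_k)+R_k=S_k+h(x)N_k .
\]
The left-hand side is positive, and it equals $h(x)$ when $u_k$ is a root. Hence $|h(x)N_k+\min_{i\le k}S_i|\le h(x)$. It only remains to prove that $\max_{k<n}h(x_k)=o(\sqrt n)$ in probability.

Take $K\ge h(x)$ and $G=((h-K)^+)^2$. The function $z\mapsto((z-K)^+)^2$ is superadditive on $[0,\infty)$, so Taylor's formula gives $MG\le G+\bar v_K$. Let $\tau$ be the first $k$ such that $G(x_k)>\eps^2n$. Each of $u_0,\ldots,u_{\tau\wedge n}$ is either a root, where $G$ vanishes, or a child of an earlier vertex. Therefore
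\[
\eps^2n\,\pr(\tau<n)\le\E[G(x_{\tau\wedge n})]\le\E\Big[\sum_{k<\tau\wedge n}(MG-G)(x_k)\Big]\le n\,m(\bar v_K)+o(n).
\]
Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{The spine and the good vertices}

We use the classical size-biasing \cite{BK04}. Under $\widehat\pr_x$, a line of descent $w_0,w_1,\ldots$ starts from type $x$. If $w_j$ has type $y$, its offspring has law $\zeta_y$ biased by $Z_1(h)/h(y)$, and $w_{j+1}$ is chosen among its children proportionally to $h$. For a nonnegative functional $F(u)$ of the ancestors of $u$ and their siblings,
\begin{equation}\label{eq:mto}
\E_x\Big[\sum_{|u|=j}h(X_u)F(u)\Big]=h(x)\,\widehat\E_x[F(w_j)].
\end{equation}
The types along the line form a Markov chain with kernel $f\mapsto M(hf)/h$ and invariant law $hm$. Its bounded harmonic functions are a.e.\ constant by Lemma \ref{lem:erg}, so the stationary sequence of steps is ergodic. By Birkhoff's theorem, for a.e.\ $x$,
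\[
\frac{R^g(w_j)}j\longrightarrow r_g:=\E_m\Big[\sum h(X_u)g(X_{u'})\Big]\qquad\widehat\pr_x\text{-a.s.},
\]
where the sum is over the children $u,u'$ of the root with $u'$ younger than $u$. By Lemma \ref{lem:var}, $r_h=1/c$.

Given $x$, $g$ and a sequence $\eps_n\to0$, call a vertex \emph{$g$-good} (at scale $n$) if all its ancestors $w$ satisfy
\[
\big|R^g(w)-r_g|w|\big|\le\eps_n(|w|+\sqrt n),
\]
and \emph{$g$-bad} otherwise. We choose $\eps_n\to0$ so slowly that $p_n:=\widehat\pr_x(\text{some }w_j\text{ is }g\text{-bad})\to0$. When $g=h$ we simply say good and bad.

\begin{lem}\label{lem:good}
For a.e.\ $x$ and all $t>0$, the expected number of $g$-bad vertices $u_k$ with $k<tn$ is $o(n)$.
\end{lem}

\begin{proof}
Fix $K$ with $m(v_K)>0$. Let $V$ be the sum of $v_K$ over the $g$-bad vertices of the first $\lfloor a\sqrt n\rfloor$ trees. These vertices form the subtrees rooted at the minimal $g$-bad vertices. By \eqref{eq:mto}, the sum of $h$ over the minimal $g$-bad vertices of one tree has mean $h(x)p_n$. Lemma \ref{lem:small} with $\lambda=n^{-1/2}$ and the subadditivity of $z\mapsto1-e^{-z}$ give
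\[
\E[1-e^{-V/4n}]\le a\,h(x)\,p_n\longrightarrow0 .
\]
Now $N_{\lfloor tn\rfloor}/\sqrt n$ is tight and $v_K$ is bounded. So the sum of $v_K(x_k)$ over the $g$-bad $u_k$ with $k<tn$ has expectation $o(n)$. The whole forest and the set of $g$-good vertices are both admissible. By \eqref{eq:wald}, this expectation is therefore $m(v_K)$ times the expected number of such vertices, up to $o(n)$.
\end{proof}

\section{Scaling limits: proofs of Theorems \ref{th:main}, \ref{th:height} and \ref{th:exact}}\label{sec:proofs}

Throughout this section, $x$ is fixed outside the null sets that occur.

\subsection{Convergence of finite-dimensional marginals}\label{sec:fd}

\begin{lem}\label{lem:compare}
Fix $t>0$. In probability, uniformly over $i\le j\le tn$ such that $u_j$ is good,
\begin{equation}\label{eq:compare}
\min_{[i,j]}H=c\min_{[i,j]}R+o(\sqrt n).
\end{equation}
Moreover $H_i\ge cR_i-o(\sqrt n)$, uniformly over all $i\le tn$.
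\end{lem}

\begin{proof}
Let $w$ be the first ancestor of $u_j$ whose index is at least $i$. Both minima are attained at $w$. This is clear if $w$ is a root. Otherwise, each of $u_i,\ldots,u_j$ descends from $w$ or from an older sibling of $w$, and the claim follows. Since $w$ is good and $R(w)=O(\sqrt n)$, we get \eqref{eq:compare}.

By Lemma \ref{lem:good}, each $i\le tn$ is followed within $o(n)$ steps by a good index $j$. Then $H_i\ge\min_{[i,j]}H=cR_i+o(\sqrt n)$, by \eqref{eq:compare} and the continuity of $\mathsf H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:mart} with $n=k^2$, the total size of the first $k$ trees, divided by $k^2$, converges to $\tau_{h(x)}$. By \eqref{eq:RK} and monotonicity, $1-\E_x[e^{-\lambda\#T}]\sim h(x)\sqrt{2\lambda}/\sigma$ as $\lambda\to0$. Karamata's Tauberian theorem gives \eqref{eq:tail}.

We extract a conditioned tree in the standard way \cite[Section 2.5]{DLG}. By Skorokhod's representation, we may assume that the convergences in Proposition \ref{prop:mart} and in Lemmas \ref{lem:good} and \ref{lem:compare} are almost sure. For large $n$, no root occurs in a given compact subinterval of an excursion of $\mathsf H$, since $R$ is positive there. Roots do occur just before and just after the excursion, since $\mathsf L$ increases there. Each excursion interval is thus the limit of the rescaled interval of a single tree. Conversely, $\mathsf L$ is constant on any limit of such intervals, and a.s.\ no excursion has duration exactly $1$.

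It follows that the interval of the first tree with at least $n$ vertices converges to the first excursion interval of length at least $1$. This tree has law $\pr_x(\,\cdot\mid\#T\ge n)$. The distance between two of its vertices $u_i,u_j$ differs by at most $2$ from $H_i+H_j-2\min_{[i,j]}H$. Uniformly sampled vertices are good with probability tending to $1$. Hence \eqref{eq:compare} gives the convergence of their heights and mutual distances, which is \eqref{eq:main}.

Finally let $\sigma^2=\infty$. Let $V$ be the sum of $v_K$ over the first $k$ trees. For large $k$, Lemma \ref{lem:small} gives
\[
\E\big[1-e^{-V/(4k^2m(v_K))}\big]\le h(x)/\sqrt{m(v_K)} .
\]
If one of these trees has at least $k^2$ vertices, then $V\ge\sum_{i<k^2}v_K(x_i)$, and this sum is $(1+o(1))k^2m(v_K)$ in probability by Proposition \ref{prop:wald}. As $m(v_K)\to\infty$ with $K$, the probability that there is such a tree tends to $0$. Hence $k\,\pr_x(\#T\ge k^2)\to0$.
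\end{proof}

\subsection{Tightness}

\subsubsection{Two consequences of the finite-dimensional convergence}

Let $s_k^\delta(y)=\pr_y(\hgt(T)\ge k,\ \#T\le\delta k^2)$. Let $c_\delta$ be the intensity of the excursions of $\mathsf H$ with height larger than $1$ and duration larger than $\delta$, so that $c_\delta\uparrow c$ as $\delta\downarrow0$.

\begin{lem}\label{lem:feller}
For a.e.\ $x$ and all $\delta,\lambda>0$,
\begin{gather}
\liminf_{k\to\infty}k\,(q_k-s_k^\delta)(x)\ge c_\delta h(x),\label{eq:lower}\\
k\,\E_x\big[1-e^{-\lambda Z_k(h)/k}\big]\longrightarrow\frac{h(x)}{1/\lambda+1/c}.\label{eq:laplace}
\end{gather}
\end{lem}

\begin{proof}
Take $n=k^2$ and consider the first $k$ trees. Suppose that $\mathsf H$ has, before $\tau_{h(x)}$, an excursion with height larger than $1$ and duration larger than $\delta$. By Section \ref{sec:fd}, for large $k$ one of the $k$ trees then has height at least $k$ and more than $\delta k^2$ vertices. The event concerning $\mathsf H$ has probability $1-e^{-c_\delta h(x)}$. Since the trees are independent, \eqref{eq:lower} follows.

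Let $\mathsf Z_j$ be the sum of $h$ over generation $j$ of the $k$ trees. By Proposition \ref{prop:wald}, the measure $n^{-1}\sum_ih(x_i)\delta_{i/n}$ converges to Lebesgue measure. Bad vertices contribute negligibly to it, by Lemma \ref{lem:good} and the bound $h\le K+(h-K)^+$. Using \eqref{eq:compare} with $i=j$, we obtain
\[
k^{-2}\sum_{k\le j<(1+\eta)k}\mathsf Z_j\xrightarrow{(d)}\int_1^{1+\eta}\ell_a\,\mathrm da ,
\]
with $z=h(x)$ in the definition of $\ell$. Moreover $(\mathsf Z_j)$ is a martingale. For $j$ in the above range, Lemma \ref{lem:erg} gives
\[
\E[(\mathsf Z_j-\mathsf Z_k)^2]=k\sum_{k\le i<j}M^iv(x)\le k^2\big(\eta\sigma^2h(x)+o(1)\big).
\]
Letting $\eta\to0$ shows that $\mathsf Z_k/k$ converges in law to $\ell_1$. By \eqref{eq:RK}, this is \eqref{eq:laplace}.
\end{proof}

Letting $\delta\to0$ in \eqref{eq:lower} proves the lower bound in Theorem \ref{th:height}. Under \eqref{eq:K}, the exponential limit law follows from \eqref{eq:laplace}.

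\subsubsection{Kolmogorov's estimate and the height process}

\begin{lem}\label{lem:hair}
If \eqref{eq:K} holds at $x$, then
\[
\lim_{\delta\to0}\ \limsup_{k\to\infty}\ k\,\pr_x\big(\exists u\in T:\ \hgt(T_u)\ge3k,\ \#T_u\le\delta k^2\big)=0 .
\]
\end{lem}

\begin{proof}
We work with $k$ independent trees and let $Z_j$ refer to this forest. It suffices to show that the forest is unlikely to contain such a vertex $u$. Call a vertex $w$ \emph{thin} if $\hgt(T_w)\ge k$ and $\#T_w\le\delta k^2$.

Fix an integer $a\ge1$ and positive rationals $c',\delta$ with $c'<c_\delta$. Let $f_k=\min(q_k-s_k^\delta,\,c'h/k)$. By \eqref{eq:lower} and Lemma \ref{lem:erg} (ii), there is $j=j_k(a)\sim ak$ such that $M^j(c'h-kf_k)(x)\to0$. In other words, $Z_j(f_k)-c'Z_j(h)/k\to0$ in $L^1$. By \eqref{eq:laplace}, which is locally uniform in $\lambda$,
\[
\E\big[e^{-Z_j(f_k)}\big]\longrightarrow\exp\Big(-\frac{h(x)}{1/c'+a/c}\Big).
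\]
On the other hand $f_k+s_k^\delta\le q_k$, so the branching property and \eqref{eq:K} give
\[
\E\big[e^{-Z_j(f_k)-Z_j(s_k^\delta)}\big]\ge\E\Big[\prod_{|u|=j}(1-q_k(X_u))\Big]=(1-q_{j+k}(x))^k\longrightarrow\exp\Big(-\frac{h(x)}{1/c+a/c}\Big).
\]
Hence $\limsup_k\E[e^{-Z_j(f_k)}(1-e^{-Z_j(s_k^\delta)})]$ is arbitrarily small when $\delta$ is small and $c'$ is close to $c$. Since $\E[Z_j(f_k)]\le c\,h(x)$, the same is true of $\limsup_k\E[1\wedge Z_j(s_k^\delta)]$. This expectation bounds the probability that generation $j$ contains a thin vertex.

By \eqref{eq:K}, the forest has height less than $Ak$ with probability at least $1-ch(x)/A-o(1)$. On this event and for large $k$, a vertex $u$ as in the statement has a thin descendant in one of the generations $j_k(1),\ldots,j_k(A)$. Choose $A$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{th:height}]
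Assume \eqref{eq:K}, fix $t,\eps>0$ and let $k=\lfloor\eps\sqrt n\rfloor$. The first $tn$ vertices belong to $O(k)$ trees. By Lemma \ref{lem:hair}, for small $\delta$ the following holds with probability close to $1$. For each $i\le tn$ with $H_i\ge3k$, the ancestor $w$ of $u_i$ in generation $H_i-3k$ has more than $\delta k^2$ descendants. These are consecutive in depth-first order, so one of them is good by Lemma \ref{lem:good}. Then $w$ is good, and
\[
H_i=|w|+3k\le cR(w)+3k+o(\sqrt n)\le cR_i+3\eps\sqrt n+o(\sqrt n).
\]
The resulting bound is trivial if $H_i<3k$. Together with Lemma \ref{lem:compare}, this gives
\begin{equation}\label{eq:unif}
\max_{i\le tn}|H_i-cR_i|=o(\sqrt n)\quad\text{in probability}.
\end{equation}
So the height process converges. By the extraction in Section \ref{sec:fd}, the height function of the conditioned tree then converges uniformly, which gives \eqref{eq:main} for the GHP topology.

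Conversely, suppose that the rescaled height process has a continuous limit. It is close to $cR$ at the good indices, which are asymptotically dense, so \eqref{eq:unif} holds. The probability that the first $k$ trees all have height less than $k$ then tends to $e^{-ch(x)}$, which is \eqref{eq:K}.
\end{proof}

\subsubsection{Proof of Kolmogorov's estimate under (Mix) or (Ell)}

Only the upper bound remains. We reduce it to a uniform integrability statement.

\begin{lem}\label{lem:crit}
For a.e.\ $x$, all $\eps\in(0,1/4)$, all $\Lambda>0$ and all integers $j=j_k\in[(1-2\eps)k,k]$,
\[
\limsup_{k\to\infty}k\,q_k(x)\le\frac{c\,h(x)}{1-2\eps}+\limsup_{k\to\infty}M^j\big((kq_{k-j}-\Lambda h)^+\big)(x).
\]
\end{lem}

\begin{proof}
By the branching property,
\[
q_k(x)\le\E_x[1\wedge Z_j(q_{k-j})]\le\E_x[1\wedge(\Lambda Z_j(h)/j)]+k^{-1}M^j\big((kq_{k-j}-\Lambda h)^+\big)(x).
\]
For every $b>0$ we have $1\wedge z\le(1-e^{-bz})/(1-e^{-b})$. Letting $b\to\infty$, we deduce from \eqref{eq:laplace} that $\limsup_jj\,\E_x[1\wedge(\Lambda Z_j(h)/j)]\le c\,h(x)$.
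\end{proof}

\textbf{Under (Mix).} We first show that $Q_k=O(1/k)$. The functions of $\lambda$ in \eqref{eq:laplace} are concave, so their derivatives converge:
\[
\E_x\big[Z_k(h)e^{-\lambda Z_k(h)/k}\big]\longrightarrow h(x)/(1+\lambda/c)^2 .
\]
By dominated convergence, there is $\eta>0$ such that $C\,\E_m[Z_k(h);\,Z_k(h)\le\eta k]\le1/6$ for large $k$. Since $q_{2k}\le M^kq_k\le CQ_kh+\Delta_k$,
\[
Q_{3k}\le\E_m[1\wedge(CQ_kZ_k(h))]+m(\Delta_k)\le\frac1{\eta k}+\frac{Q_k}6+m(\Delta_k).
\]
Thus $3kQ_{3k}\le\frac12kQ_k+O(1)$. As $(Q_k)$ is nonincreasing, $kQ_k$ is bounded.

Now let $l=\lfloor\eps k\rfloor$, $j=k-2l$ and $f=(q_{2l}-CQ_lh)^+$. Then $0\le f\le1$ and $m(f)\le m(\Delta_l)$, so
\[
M^jf(x)\le C\,m(\Delta_l)\,h(x)+\Delta_j(x)=o(1/k).
\]
Apply Lemma \ref{lem:crit} with $\Lambda=\sup_kCkQ_l$ and let $\eps\to0$.

\textbf{Under (Ell).} For $0\le j\le k$ put $y_j=M^jq_{k-j}(x)$ and $b_j=M^j(1/\alpha)(x)$, so that $0<y_j\le b_j$. By (Ell) and the Cauchy--Schwarz inequality, for $j<k$,
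\begin{equation}\label{eq:energy}
y_{j+1}-y_j\ge M^j(\alpha q_{k-j}^2)(x)\ge y_j^2/b_j .
\end{equation}
Hence $1/y_j-1/y_{j+1}\ge1/(b_j+y_j)\ge1/(2b_j)$. Let $J=\lfloor(1-\eps)k\rfloor$. Summing over $J\le j<k$ gives $1/y_J\ge(\eps k)^2/(2\sum_{j<k}b_j)$. By Lemma \ref{lem:erg}, $y_J\le C/k$, with $C$ depending on $x$ and $\eps$. Summing \eqref{eq:energy} over $j<J$ then gives
\[
\sum_{j<J}M^j\big(\alpha\,(kq_{k-j})^2\big)(x)\le Ck .
\]
For $z\ge0$ and $\eta>0$ we have $(z-\Lambda h)^+\le z\ind_{\{\alpha h\le\eta\}}+\alpha z^2/(\Lambda\eta)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:erg} again,
\[
\limsup_{k\to\infty}\frac1k\sum_{j<J}M^j\big((kq_{k-j}-\Lambda h)^+\big)(x)\le\Big(C\,h(x)\,m\big(\alpha^{-1}\ind_{\{\alpha h\le\eta\}}\big)\Big)^{1/2}+\frac C{\Lambda\eta}.
\]
The right-hand side is arbitrarily small if we take $\eta$ small and then $\Lambda$ large. Apply Lemma \ref{lem:crit} with the index of the smallest term in $[(1-2\eps)k,J)$, and finally let $\eps\to0$. This ends the proof of Theorem \ref{th:height}.\qed

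\subsection{Conditioning on the exact size}

We set aside a small number of subtrees. They hardly affect the shape of $T$, but their total size smooths the law of $\#T$.

\begin{lem}\label{lem:smooth}
Let $A$ be regular, and let $\Sigma$ be the total size of $i\ge1$ independent trees whose roots have types in $A$. With $C$ depending only on $A$, for all integers $l$ and all $z>0$,
\[
\pr(\Sigma=l)\le Ci^{-2},\qquad|\pr(\Sigma=l+1)-\pr(\Sigma=l)|\le Ci^{-4},\qquad\pr(\Sigma>z)\le Ci/\sqrt z .
\]
\end{lem}

\begin{proof}
Let $Y,Y'$ be independent copies of $\#T$ under $\pr_y$, with $y\in A$. By the two tail bounds, there are $\Lambda$ and $c_1>0$ such that, for all large $l$, $\pr(l\le Y<\Lambda l)\ge c_1l^{-1/2}$ and $\pr(Y'\le l/2)\ge1/2$. Taking $l=\lfloor1/(\Lambda|\theta|)\rfloor$ gives, for small $\theta$,
\[
1-|\varphi_y(\theta)|^2=\E[1-\cos(\theta(Y-Y'))]\ge c_2|\theta|^{1/2}.
\]
By regularity, it follows that $|\varphi_y(\theta)|\le\exp(-c_3|\theta|^{1/2})$ on $[-\pi,\pi]$, uniformly in $y\in A$. Fourier inversion gives the first two bounds. The third follows from $\E[Y\wedge z]\le C\sqrt z$.
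\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
We have $|\varphi_y|\le\E_y[\prod_{|u|=1}|\varphi_{X_u}|]$, so the types that are not aperiodic form a closed set. By (I), a.e.\ type is aperiodic. Consider such a type $y$ at which \eqref{eq:tail} holds. For some integer $C$, it satisfies the two tail bounds, and the law of $\#T$ under $\pr_y$ gives mass at least $1/C$ to each point of a finite set whose differences generate $\Z$. There are countably many choices for $C$ and this set. Hence countably many regular sets cover $E$ up to a null set. In particular, $E$ is regular if it is finite and $m$ has full support.

We may thus fix a regular set $A$ such that $g=h\ind_A$ satisfies $r_g>0$. We take $A=E$ if $E$ is regular. By \eqref{eq:tail}, $g$ is essentially bounded. Put $a=h(x)/(\sigma\sqrt{2\pi})$. The constants $C$ below may depend on $x$ and $A$.

\textbf{Step 1: a likely event.} Explore $T$ in depth-first order, and call \emph{stack} the set of vertices that are discovered but not yet explored. Fix $\eps\in(0,1/2)$ and let $K=\lceil\eps\sqrt n\rceil$. Let $\tau$ be the first time at which the stack contains at least $K$ vertices with type in $A$, and let $\mathcal B=\{\tau<\infty\}$. Given $\mathcal B$, the first bound of Lemma \ref{lem:smooth} shows that $\#T\ge K^2/C$ with probability at least $1/2$. Hence, by \eqref{eq:tail},
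\begin{equation}\label{eq:reach}
\pr_x(\mathcal B)\le C/K .
\end{equation}
When $u$ is visited, the stack contains at least $R^g(u)/C$ vertices with type in $A$. So for large $n$, $\mathcal B$ occurs as soon as some $g$-good vertex has height at least $C\eps\sqrt n$. By Lemma \ref{lem:good} and Theorem \ref{th:main}, for each $\beta\in(0,1)$,
\begin{equation}\label{eq:likely}
\limsup_{n\to\infty}\pr_x\big(\mathcal B^c\mid n\le\#T<(1+\beta)n\big)\le\chi(\eps).
\end{equation}
Here $\chi(\eps)$ is the probability that a uniform point of $\frac2\sigma\cdot\TB$ has height at most $C\eps$. It does not depend on $\beta$, and it tends to $0$ with $\eps$.

\textbf{Step 2: equicontinuity.} Let $F$ be a $[0,1]$-valued $1$-Lipschitz function for the GP distance, or for the GHP distance if \eqref{eq:K} holds. For $n\le l\le2n$ put
\[
\psi_n(l)=n^{3/2}\,\E_x\big[F(n^{-1/2}\cdot T);\ \#T=l,\ \mathcal B\big].
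\]
We claim that
\begin{equation}\label{eq:equi}
\lim_{\beta\to0}\ \limsup_{n\to\infty}\ \max_{n\le l<(1+\beta)n}|\psi_n(l)-\psi_n(n)|=0 .
\end{equation}
Let $\eta\in(0,1/3)$. On $\mathcal B$, select the first $\lceil\eta K\rceil$ vertices with type in $A$ in the stack at time $\tau$. Let $\Sigma$ be the total size of their subtrees, and let $T^\circ$ be $T$ with their strict descendants removed. Define $\psi_n^\circ$ like $\psi_n$, but with $F(n^{-1/2}\cdot T^\circ)$ in place of $F(n^{-1/2}\cdot T)$. Given $\F_\tau$, $\Sigma$ is independent of $T^\circ$. So \eqref{eq:reach} and Lemma \ref{lem:smooth} give
\begin{equation}\label{eq:lip}
|\psi_n^\circ(l+1)-\psi_n^\circ(l)|\le Cn^{3/2}K^{-1}(\eta K)^{-4}\le C\eps^{-5}\eta^{-4}/n .
\end{equation}

Let $\mathcal E\subseteq\mathcal B$ be the event that $\Sigma>\delta n$ or, in the GHP case, that a selected subtree has height larger than $\delta\sqrt n$. For any $\delta'>0$ and large $n$, \eqref{eq:reach} and Lemma \ref{lem:smooth} give
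\[
\sqrt n\,\pr_x(\mathcal B,\ \Sigma>\delta'n)\le C\eta/\sqrt{\delta'} .
\]
In the GHP case we combine this with Lemma \ref{lem:hair}, taking $k=\lfloor\delta\sqrt n/3\rfloor$ and $\delta'$ small. In both cases, for fixed $\delta$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\sqrt n\,\pr_x(\mathcal E)=0 .
\]
On $\mathcal B\setminus\mathcal E$, if $\#T\ge n$, the rescaled trees $T$ and $T^\circ$ are at distance at most $2\delta$. Furthermore, for large $n$ the stack contains at least $K/2$ unselected vertices with type in $A$. Given $\F_\tau$, their subtrees are independent of $\mathcal E$ and of the rest of $T$. The first bound of Lemma \ref{lem:smooth}, applied to these subtrees, yields
\[
|\psi_n(l)-\psi_n^\circ(l)|\le Cn^{3/2}K^{-2}\big(2\delta\,\pr_x(\mathcal B)+\pr_x(\mathcal E)\big)\le C\eps^{-3}\delta+C\eps^{-2}\sqrt n\,\pr_x(\mathcal E).
\]
Choose $\delta$ small and then $\eta$ small. With \eqref{eq:lip}, this proves \eqref{eq:equi}.

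\textbf{Step 3: identification of the limit.} Average $\psi_n(l)$ over $n\le l<(1+\beta)n$, use Theorem \ref{th:main} and \eqref{eq:likely}, and let $\beta\to0$. By \eqref{eq:equi},
\begin{equation}\label{eq:final}
\limsup_{n\to\infty}\Big|\psi_n(n)-a\,\E\big[F(\tfrac2\sigma\cdot\TB)\big]\Big|\le a\,\chi(\eps).
\end{equation}
With $F=1$ this gives $\liminf n^{3/2}\pr_x(\#T=n)\ge a$. On the other hand, by \eqref{eq:tail},
\[
\sum_{n\le l<2n}\big(\pr_x(\#T=l)-al^{-3/2}\big)=o(n^{-1/2}).
\]
The sum of the absolute values of these terms is therefore also $o(n^{-1/2})$. Hence \eqref{eq:local} holds along a set of density one.

Along any sequence satisfying \eqref{eq:local}, \eqref{eq:final} with $F=1$ gives $\limsup\pr_x(\mathcal B^c\mid\#T=n)\le\chi(\eps)$. The scaling limit then follows from \eqref{eq:final} for general $F$, on letting $\eps\to0$.

\textbf{Step 4: the case $A=E$.} By \eqref{eq:final}, it remains to show that $\limsup_nn^{3/2}\pr_x(\#T=n,\mathcal B^c)$ tends to $0$ with $\eps$. On $\mathcal B^c$ the maximal size of the stack lies in $[i,2i)$ for some power of two $i<K$.

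By Lemma \ref{lem:smooth}, an exploration started from fewer than $2i$ vertices ends within $Ci^2$ steps with probability at least $1/2$. By the Markov property, the probability that an exploration runs for $n/6$ steps with a stack smaller than $2i$ is thus at most $Ce^{-n/(Ci^2)}$. This deals with $i=1$.

For $i\ge2$, let $\tau'$ be the first time at which the stack has size at least $i$. As in \eqref{eq:reach}, $\pr_x(\tau'<\infty)\le C/i$. Split the stack at time $\tau'$ into two groups of at least $i/2$ vertices. Their total progenies $\Sigma_1,\Sigma_2$ are conditionally independent, and $\#T=\tau'+\Sigma_1+\Sigma_2$. If $\#T=n$, then one of these three terms is at least $n/3$.
\begin{itemize}
\item The event that $\tau'<\infty$, that $\Sigma_1\ge n/3$ and that the stack of the first group stays below $2i$ has probability at most $Ci^{-1}e^{-n/(Ci^2)}$. Given this event, $\Sigma_2$ takes the required value with probability at most $Ci^{-2}$. The case $\Sigma_2\ge n/3$ is symmetric.
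\item The event $\{n/3\le\tau'<\infty\}$ has probability at most $\pr_x(\#T\ge n/6)\,Ce^{-n/(Ci^2)}\le Ci^{-1}e^{-n/(Ci^2)}$. Again $\Sigma_2$ contributes a factor $Ci^{-2}$.
\end{itemize}
Summing over the powers of two $i<\eps\sqrt n$, we obtain
\[
n^{3/2}\,\pr_x(\#T=n,\mathcal B^c)\le C\sum_i(\sqrt n/i)^3\,e^{-(\sqrt n/i)^2/C}\le C\eps ,
\]
which completes the proof.
\end{proof}

\end{document}
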